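\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\neu}[1]{\par\bigskip\noindent\textbf{(#1)}\qquad}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1:}\ \itshape}{\par\medskip}
\newenvironment{pf}{\par\noindent\textbf{Proof:}\ }{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Polyhedral Hodge numbers\\ and their range of vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Altmann and van Straten proved that $h^{2,1}$ vanishes for an $n$-polytope whose three-dimensional faces are pyramids and whose vertices each lie in at most $n-3$ non-triangular polygons. We remove the assumption on the three-dimensional faces by including the non-pyramids in the count, and we extend the theorem to all Hodge numbers $h^{p,q}$. For the Betti numbers of the associated toric variety, the resulting range is optimal in every degree. The bound $n-3$ is optimal for every $n\geq 4$, even within the original class of polytopes.
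\end{abstract}

\section{Introduction}

\neu{1.1}
Let $\Delta$ be a convex polytope of dimension $n$. Brion \cite{Br} attached to it vector spaces $H^{p,q}$ with dimensions $h^{p,q}(\Delta)$. For rational $\Delta$, these numbers are $\dim H^p(X,\Omega^q_X)$, where $X=\PP(\Delta)$ is the projective toric variety and $\Omega^q_X$ is the sheaf of reflexive forms. We also consider spaces $D^{p,q}(\Delta)$ belonging to the cone over $\Delta$. They measure the kernel and cokernel of the Lefschetz map, cf.\ (2.4). For $q=1$, they are the invariants $D^p(\Delta)$ of Altmann and van Straten.

The main theorem of \cite{AvS} concerns $D^2(\Delta)=H^{2,1}$. This space is zero if all three-dimensional faces are pyramids and each vertex lies in at most $n-3$ non-triangular two-dimensional faces. More generally, the second condition may be replaced by an inductive ``cleaning'' condition.

We make no assumption on the shape of the faces. A {\em circuit} is a minimal affinely dependent set of vertices, and its {\em carrier} is the smallest face containing it. A face is called {\em critical at the vertex $a$} if it is the carrier of a circuit containing $a$. Critical faces are never pyramids.

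\begin{stmt}{Theorem A {\rm (cf.\ (4.1))}}
Let $1\leq q\leq p$, and assume that no vertex of $\Delta$ has more than $m$ critical faces of dimension at most $p+q$. If
\[
n>p+m\cdot\min\big\{q,\lfloor (p+1)/2\rfloor\big\},
\]
then $D^{p,q}(\Delta)=0$ and $h^{p,q}(\Delta)=\delta_{pq}$.
\end{stmt}

In particular, $D^2(\Delta)=0$ whenever each vertex lies in at most $n-3$ faces that are non-triangular polygons or three-dimensional non-pyramids. The cleaning condition is generalized in (3.3). For toric varieties, Theorem A has the following consequence.

\begin{stmt}{Corollary {\rm (cf.\ (4.2), (4.4))}}
Let $i\geq2$ and $m\geq1$. Assume that $\Delta$ is rational and that no vertex has more than $m$ critical faces of dimension at most $i$. Then
\[
b_i\big(\PP(\Delta)\big)=b_i(\PP^n)\qquad\text{if}\qquad n>i+(m-1)\lfloor (i+1)/3\rfloor .
\]
For all $i$ and $m$, there is a counterexample in which $n$ equals the right-hand side.
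\end{stmt}

Theorem A is itself optimal for $p\geq 2q-2$. Closer to the diagonal, the coefficient of $m$ can be lowered.

\begin{stmt}{Theorem B {\rm (cf.\ (4.3))}}
Let $q\leq p\leq 2q-2$ and $m\geq1$, and assume that no vertex of $\Delta$ has more than $m$ critical faces. If
\[
n>(p-q+1)\,m+2q-2,
\]
then $D^{p,q}(\Delta)=0$ and $h^{p,q}(\Delta)=\delta_{pq}$.
\end{stmt}

For $D^{p,q}$, this bound is optimal as soon as $m$ is large in terms of $p$ and $q$. For $h^{p,q}$, the coefficient of $m$ is optimal, but our examples leave an additive gap of $2q-2-p$, which we have not closed.

\neu{1.2}
Other vanishing results for these spaces are due to Brion \cite{Br}, under simpliciality assumptions on the normal fan, and to Park and Song \cite{PS}, for polytopes with a conic decomposition. Kim and Venkatesh \cite{KV1,KV2} studied the complexes defining $D^{p,q}$ in the form of Ishida complexes. They obtained vanishing theorems when the orbit closures of a given codimension are simplicial, and criteria for cones of dimension four. They also proved that the Lefschetz map is injective on $H^{q,q}$ below the middle degree; this reappears as the case $s=0$ of (5.6).

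The paper is arranged as follows. In \S2 we set up the homological algebra of the face lattice. In \S3 we use an ordering of the vertices to relate it to critical faces. The vanishing theorems and the examples for their optimality are in \S4. The proof of Theorem B uses combinatorial intersection cohomology and occupies \S5. In \S6 we return to the obstruction spaces of toric Gorenstein singularities.

\section{Cohomological systems and Hodge numbers}

\neu{2.1}
We work over $\R$; for a polytope over a subfield, this does not affect any dimension. Put $N:=n+1$ and place $\Delta$ at height one in $W:=\R^N$. The faces of $\Delta$ include $\emptyset$ and $\Delta$. We write $|F|:=\dim F+1$, and $F\vee G$ is the smallest face containing $F$ and $G$.

A {\em system} $\CF$ is a covariant functor from the face lattice to finite-dimensional vector spaces. As in \cite{AvS}, it defines a complex with terms $C^d(\CF)=\bigoplus_{|F|=d}\CF(F)$, whose differential is given by the incidence signs. The cohomology is denoted by $H^d(\CF)$ or $H^d(\Delta,\CF)$. Tensor products and exterior powers of systems are formed face by face. The basic example is the system $S$, where $S(F)\subseteq W$ is the linear span of $F$.

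\neu{2.2}
For a face $G$, let $P_G$ be the system which is $\R$ on the faces containing $G$ and zero elsewhere. Since $\mathrm{Hom}(P_G,\CF)=\CF(G)$, it is projective, and every projective system is a direct sum of such. We write $\pd\CF$ for the projective dimension.

\begin{stmt}{Lemma}
{\rm (1)} If $\pd\CF\leq r$, then $H^d(\CF)=0$ for $d<N-r$.\\
{\rm (2)} $\pd(\CF\otimes\CF')\leq\pd\CF+\pd\CF'$.\\
{\rm (3)} The system which is $\R$ on the faces containing $G$ but none of $G_1,\dots,G_r$, and zero elsewhere, has projective dimension at most $r$.
\end{stmt}
\begin{pf}
The complex $C^\bullet(P_G)$ is exact for $G\neq\Delta$, and $C^\bullet(P_\Delta)$ is $\R$ in degree $N$. This gives (1). Claim (2) follows from $P_G\otimes P_H=P_{G\vee H}$. The system in (3) is $P_G\otimes\bigotimes_i(P_\emptyset/P_{G_i})$, so (2) applies.
\end{pf}

\neu{2.3}
The faces containing $G$ form the face lattice of the quotient polytope $\Delta/G$, whose cone is the image of $\mathrm{cone}(\Delta)$ in $W/S(G)$. Restriction to these faces is exact and sends $P_H$ to $P_{H\vee G}$. Hence it does not increase projective dimensions.

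After choosing a complement of $S(G)$ in $W$, the restriction of $S$ becomes the direct sum of the constant system $S(G)$ and the span system $S_{\Delta/G}$. Therefore $\pd S_{\Delta/G}\leq\pd S$, and
\[
H^d\big(P_G\otimes\CF\otimes\Lambda^qS\big)\cong\bigoplus_{t\leq q}\Lambda^{q-t}S(G)\otimes H^{d-|G|}\big(\Delta/G,\;\CF\otimes\Lambda^tS_{\Delta/G}\big).
\]

\neu{2.4}
Let $L(F)\subseteq S(F)$ be the subspace of height zero. For $F\neq\emptyset$, it is the annihilator of the normal cone of $F$. Thus Brion's space $H^{p,q}$ is the $p$-th cohomology of the complex with terms $\bigoplus_{\dim F=p}\Lambda^qL(F)$, $p\geq0$. In particular, $h^{p,0}=\delta_{p0}$, and $h^{p,q}=0$ for $p<q$. For $q\geq1$, we define
\[
D^{p,q}(\Delta):=H^{p+1}(\Lambda^qS).
\]
On the non-empty faces, the sequence $0\to\Lambda^qL\to\Lambda^qS\to\Lambda^{q-1}L\to0$ is exact. It yields the Lefschetz sequence, cf.\ \cite{KV2},
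\[
\dots\to H^{p-1,q-1}\to H^{p,q}\to D^{p,q}\to H^{p,q-1}\to H^{p+1,q}\to\dots
\]

\begin{stmt}{Lemma}
For $0\leq q\leq n$, one has $h^{p,q}\geq\delta_{pq}$. Equality holds if $D^{p-j,q-j}=0$ for $0\leq j<q$.
\end{stmt}
\begin{pf}
By Stokes' formula, the oriented volumes of the $q$-faces form a non-zero cocycle with values in $\Lambda^qL$. There are no cochains of smaller degree, so $h^{q,q}\geq1$. Under the stated vanishing, $H^{p,q}$ is a quotient of $H^{p-q,0}$.
\end{pf}

\section{The critical faces}

\neu{3.1}
The apex of a pyramid belongs to none of its circuits. Hence a critical face is not a pyramid, and its dimension is at least two. Bounds for the number of critical faces pass to quotients.

\begin{stmt}{Lemma}
Assume that each vertex of $\Delta$ has at most $m$ critical faces $H$ with $|H|\leq k$. Then each vertex of $\Delta/G$ has at most $m$ critical faces $\bar H$ with $|\bar H|\leq k-|G|$.
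\end{stmt}
\begin{pf}
For each vertex $\bar a$ of $\Delta/G$, fix a vertex $a$ of $\Delta$ whose image spans the ray of $\bar a$. Fix also a basis of $S(G)$ consisting of vertices of $G$.

Let $\bar C\ni\bar a$ be a circuit with carrier $\bar H$. Up to a scalar, the lifts of its elements and the basis of $S(G)$ satisfy exactly one linear relation. The support of this relation is a circuit containing all these lifts. Its carrier $H$ is critical at $a$, and $\bar H=(H\vee G)/G$. So $H$ determines $\bar H$, and $|H|\leq|\bar H|+|G|$.
\end{pf}

\neu{3.2}
Let $\Rel(F)$ be the space of affine relations among the vertices of $F$. There is an exact sequence of systems
\[
0\to\Rel\to\bigoplus_{a\ \mathrm{vertex}}P_a\to S\to0 .
\]
Fix a total order on the vertices. We call a face {\em leading at $a$} if it is the carrier of a circuit with largest element $a$. Such a face is critical at $a$. Let $U_a\subseteq P_a$ be the sum of the subsystems $P_G$ with $G$ leading at $a$.

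\begin{stmt}{Lemma}
The system $\Rel$ has a filtration with quotients $U_a$, and $S$ has one with quotients $P_a/U_a$. In particular, if no vertex has more than $m$ leading faces, then $\pd S\leq m$.
\end{stmt}
\begin{pf}
Filter the middle term by the subsystems $\bigoplus_{b\leq a}P_b$. The induced quotient of $\Rel(F)$ at the index $a$ is non-zero exactly if $a$ lies in $F$ and in the span of the smaller vertices of $F$. This means that $F$ contains a circuit with largest element $a$, or equivalently, its carrier. The last claim follows from Lemma (2.2)(3).
\end{pf}

\neu{3.3}
This already gives a first vanishing result.

\begin{stmt}{Proposition}
Let $1\leq q\leq p$. Assume that, for some order, no vertex has more than $m$ leading faces of dimension at most $p+1$. If $n>p+qm$, then $D^{p,q}=0$ and $h^{p,q}=\delta_{pq}$.
\end{stmt}
\begin{pf}
The system $\Lambda^qS$ is a direct summand of $S^{\otimes q}$, which is filtered by the products $\bigotimes_{j=1}^q(P_{a_j}/U_{a_j})$. The group $H^{p+1}$ involves only faces of dimension at most $p+1$. To compute it, we may therefore omit the larger leading faces from the definition of $U_a$. The products then have projective dimension at most $qm$, and their $H^{p+1}$ vanishes by Lemma (2.2). The assumptions pass to $(p-j,q-j)$, so Lemma (2.4) applies.
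\end{pf}

\noindent\textbf{Remark:} This contains the cleaning theorem \cite[(4.7)]{AvS}. There, the three-dimensional faces are pyramids. A polygon becomes clean once at most three of its vertices are unclean, and a vertex becomes clean once it lies in at most $n-3$ unclean polygons. If all vertices can be cleaned, order them so that those cleaned earlier are larger. A leading face at $a$ of dimension at most three is a polygon, and it still has four unclean vertices just before $a$ is cleaned. So there are at most $n-3$ such faces.

\section{The vanishing theorems}

\neu{4.1}
For the sake of the induction, we prove Theorem A with an additional coefficient system.

\begin{stmt}{Theorem}
Let $d,q\geq0$ and $\kappa:=\min\{q,\lfloor d/2\rfloor\}$. Assume that each vertex has at most $m$ critical faces $G$ with $|G|\leq d+q$. If $\pd\CF\leq r$ and $N>d+r+m\kappa$, then $H^d(\CF\otimes\Lambda^qS)=0$.
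\end{stmt}
\begin{pf}
We use induction on $q$. The case $q=0$ is Lemma (2.2)(1). Let $q\geq1$ and put $\CE:=\CF\otimes\Lambda^{q-1}S$. Then $\CF\otimes\Lambda^qS$ is a direct summand of $S\otimes\CE$. By (3.2), it suffices to show for each vertex $a$ that
\[
\text{(i)}\quad H^d(P_a\otimes\CE)=0,\qquad\qquad\text{(ii)}\quad H^{d+1}(U_a\otimes\CE)=0 .
\]

(i) By (2.3), this group is a sum of copies of $H^{d-1}(\Delta/a,\CF\otimes\Lambda^tS_{\Delta/a})$ with $t<q$. These vanish by Lemma (3.1) and induction.

(ii) Let $G_1,\dots,G_l$ be the leading faces at $a$ with $|G_i|\leq d+1$; we have $l\leq m$. The subsystem $U'_a:=\sum_iP_{G_i}$ agrees with $U_a$ on all faces with $|F|\leq d+1$. Hence $H^{d+1}(U'_a\otimes\CE)$ maps onto $H^{d+1}(U_a\otimes\CE)$.

Filter $U'_a$ by its partial sums. The $i$-th quotient is $P_{G_i}\otimes\bigotimes_{j<i}(P_\emptyset/P_{G_j})$. So it remains to consider the groups
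\[
H^{d+1}\big(P_G\otimes\CF'\otimes\Lambda^{q-1}S\big)\quad\text{with}\quad |G|\geq3,\quad\pd\CF'\leq r':=r+m-1 .
\]
By (2.3), they are sums of copies of $H^{d'}(\Delta/G,\CF'\otimes\Lambda^tS_{\Delta/G})$, where $t<q$ and $d':=d+1-|G|\leq d-2$. We may assume $d'\geq0$. Then $d'+t\leq d+q-|G|$, so Lemma (3.1) provides the assumption on critical faces. Moreover, $\min\{t,\lfloor d'/2\rfloor\}\leq\kappa-1$ and
\[
N-|G|\;>\;d+r+m\kappa-|G|\;=\;d'+r'+m(\kappa-1).
\]
Thus these groups vanish by induction.
\end{pf}

Theorem A follows by taking $\CF=P_\emptyset$ and $d=p+1$, and by using Lemma (2.4).

\neu{4.2}
For rational $\Delta$, Danilov \cite[\S12]{Da} has shown that $b_i(\PP(\Delta))=\sum_{p+q=i}h^{p,q}(\Delta)$.

\begin{stmt}{Corollary}
Let $\Delta$ be rational, with at most $m\geq1$ critical faces of dimension at most $i$ at each vertex. If $n>i+(m-1)\lfloor(i+1)/3\rfloor$, then $b_i(\PP(\Delta))=b_i(\PP^n)$.
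\end{stmt}
\begin{pf}
Let $p+q=i$ with $1\leq q\leq p$, and put $\kappa=\min\{q,\lfloor(p+1)/2\rfloor\}$. Then $3\kappa\leq q+(p+1)=i+1$ and $p+m\kappa\leq i+(m-1)\kappa$. So Theorem A applies.
\end{pf}

\neu{4.3}
By Lemma (3.2), the following result contains Theorem B. Its proof is given in \S5.

\begin{stmt}{Theorem}
Let $m\geq1$ and $\pd S\leq m$. If $q\leq p\leq2q-2$ and $n>(p-q+1)m+2q-2$, then $D^{p,q}=0$ and $h^{p,q}=\delta_{pq}$.
\end{stmt}

\noindent\textbf{Remark:} The multiplicity of $P_F$ in the $j$-th term of a minimal projective resolution of $S$ is $\dim H^{|F|-j}(F,S)$. Hence $\pd S$ is the maximum of $\dim F-k$ over all faces $F$ and all $k$ with $D^k(F)\neq0$. The theorem therefore controls the higher Hodge numbers of any polytope by the invariants $D^k$ of its faces.

\neu{4.4}
We turn to the optimality of the bounds. The building blocks are the following polytopes.

\medskip\noindent\textbf{Example:} Let $k,m\geq1$. Take a rational $k$-simplex $B_0\subseteq\R^k$ and a rational vector $v\neq0$ parallel to none of its proper faces. Put $B_1=\dots=B_m=[0,v]$. Let $\Theta(k,m)\subseteq\R^k\times\R^{m+1}$ be the convex hull of the sets $B_i\times\{e_i\}$, which we again call $B_i$. It has dimension $k+m$. Each non-empty $J\subseteq\{0,\dots,m\}$ defines a face $B_J=\mathrm{conv}\bigcup_{i\in J}B_i$.

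In an affine relation, the coefficients on $B_i$ add up to zero and represent a vector $\lambda_iv$, with $\sum\lambda_i=0$. The $\lambda_i$ determine the relation, and all vertices of $B_i$ occur if $\lambda_i\neq0$. So the circuits are the vertex sets of the $B_J$ with $\#J=2$, and each vertex has exactly $m$ critical faces. Moreover, the chain complex of a simplex gives a resolution
\[
0\to P_{\Theta}\to\bigoplus_{\#J=m}P_{B_J}\to\dots\to\bigoplus_{\#J=2}P_{B_J}\to\bigoplus_aP_a\to S\to0
\]
of length $m$, in which $J$ runs through the sets with $\#J\geq2$. Only $P_\Theta$ has cohomology. Hence $D^{k,1}(\Theta(k,m))=\R$.

\begin{stmt}{Proposition}
Let $m\geq1$, $1\leq q\leq p$ and $s:=p-q+1$. In each of the following cases, there is a rational polytope with at most $m$ critical faces at each vertex and with the stated properties.\\
{\rm (1)} $n=p+m\min\{q,s\}$, $\,D^{p,q}\neq0$ and $h^{p,q}>\delta_{pq}$.\\
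{\rm (2)} $n=sm+2q-2$ and $D^{p,q}\neq0$, provided that $r:=2q-2-p\geq0$ and $m\geq\binom{2r}{r}-1$.
\end{stmt}
\begin{pf}
The circuits of a join $\Delta'*\Delta''$ are those of its two factors, and its complex $C^\bullet(\Lambda^\bullet S)$ is the tensor product of theirs. Hence
\[
D^{p',q'}(\Delta')\otimes D^{p'',q''}(\Delta'')\subseteq D^{p'+p''+1,\,q'+q''}(\Delta'*\Delta'').
\]
A point $a$ has $D^{0,1}=\R$. For the pyramid $a*\Delta$, we have $L(a*F)\cong S(F)$. So its complex for $\Lambda^{q+1}L$ is the shifted mapping cone of $\Lambda^{q+1}L\to\Lambda^{q+1}S$ on $\Delta$, and $h^{p+1,q+1}(a*\Delta)=h^{p,q}(\Delta)$.

(1) Suppose first that $q\leq s$. Write $p+1=\sum_{j=1}^q(k_j+1)$ with $k_j\geq1$, and take the join of the $\Theta(k_j,m)$. It has dimension $p+qm$ and $D^{p,q}\neq0$. We have $H^{p,q-1}=0$, by Theorem A if $q>1$. So (2.4) gives $H^{p,q}\neq0$, which settles the case $p>q$. If $p=q$, then $p=q=1$, and we may take the prism over an $m$-simplex, with $h^{1,1}=2$. For $q>s$, take the $(q-s)$-fold pyramid over the example for the bidegree $(2s-1,s)$.

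(2) Let $\Pi$ be the product of two $r$-simplices. Since $h^{r,r}(\Pi)=r+1$ and $h^{r+1,r+1}(\Pi)=r$, we get $D^{r,r+1}(\Pi)\neq0$ from (2.4). The circuits of $\Pi$ correspond to the cycles of the graph $K_{r+1,r+1}$, and their carriers are products of two $j$-simplices with $j\geq1$. So each vertex has $\sum_{j\geq1}\binom rj^2=\binom{2r}r-1$ critical faces. Now take the join of $\Pi$ with $s$ copies of $\Theta(1,m)$.
\end{pf}

For $p\geq2q-2$, we have $\min\{q,s\}=\min\{q,\lfloor(p+1)/2\rfloor\}$, so (1) attains the bound of Theorem A. For $i\geq2$, the choice $q=\lfloor(i+1)/3\rfloor$ and $p=i-q$ in (1) gives $n=i+(m-1)q$ and $b_i(\PP(\Delta))>b_i(\PP^n)$. This attains the bound of Corollary (4.2). Finally, (2) attains the bound of Theorem B.

\neu{4.5}
The bound for $D^2$ cannot be improved by restoring the assumption on the three-dimensional faces. For $n=4$, this was observed in \cite{AvS}.

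\begin{stmt}{Proposition}
For every $n\geq4$, there is an $n$-polytope with $D^2\neq0$ whose three-dimensional faces are pyramids and whose vertices each lie in at most $n-2$ non-triangular polygons.
\end{stmt}
\begin{pf}
Let $\Pi=\Theta(1,n-2)$ be the prism over an $(n-2)$-simplex. Subdivide it stellarly at the barycenters of all faces of dimension at least three, in order of decreasing dimension. Each cell is the join of a face of $\Pi$ of dimension at most two with a simplex of barycenters, where either factor may be empty. Lifting the barycenters by successively smaller amounts gives a concave function $\varphi$ which induces this subdivision. It vanishes on the $2$-skeleton of $\Pi$ and is positive elsewhere. Put
\[
\Delta:=\{(x,t)\in\Pi\times\R\;:\;|t|\leq\varphi(x)\}.
\]
The faces of $\Delta$ are the graphs of $\varphi$ and of $-\varphi$ over the cells (upper and lower faces), and the preimages $\hat M$ of the faces $M\leq\Pi$ with $\dim M\geq3$. Since $\dim\hat M\geq4$, all three-dimensional faces are pyramids, and none of them is both upper and lower. The non-triangular polygons are the quadrangles of $\Pi$.

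By (3.2), we have $D^k=H^{k+2}(\Rel)$ for both polytopes. Since $D^1(\Pi)\neq0$, there is a non-zero cocycle $\rho=(\rho_V)\in\bigoplus_V\Rel(V)$ on $\Pi$, with $V$ running through the quadrangles. Regard $\rho$ as a cochain on $\Delta$, and let $z$ be the part of $d\rho$ supported on the upper three-dimensional faces.

Then $dz=0$. Indeed, on an upper four-dimensional face, $dz$ agrees with $dd\rho$. On a lower one, it has no terms. On a double pyramid $\hat M$ with $\dim M=3$, it is, up to sign, the $M$-component of the coboundary of $\rho$ on $\Pi$.

Suppose that $z=dy$, and choose $V$ with $\rho_V\neq0$. An upper pyramid over $V$ gives $y_V=\rho_V$, whereas a lower one gives $y_V=0$. So the class of $z$ is non-zero.
\end{pf}

\section{The proof of the bound near the diagonal}

In this section we prove Theorem (4.3). Throughout, $m\geq1$ and $\pd S\leq m$. We resolve the system of polynomial rings by intersection cohomology sheaves and bound the summands that can occur. Such resolutions and their perverse truncations come from Braden and Lunts \cite{BdL}. The additional ingredient is the functor $\Phi$ of (5.4).

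\neu{5.1}
{\em Pure modules.} Put $Q(F):=W/S(F)$ and $\CA(F):=\Sym Q(F)$, with $Q$ in degree one. This is the sheaf of conewise polynomial functions on the fan of faces of $\mathrm{cone}(\Delta)^\vee$. A {\em module} $\CM$ is a covariant system of graded $\CA(F)$-modules $\CM(F)$. The shift $\CM(-u)$ raises degrees by $u$, and a subscript denotes a graded piece. We put $\overline{\CM}(F):=\CM(F)/W\CM(F)$.

We call $\CM$ {\em locally free} if each $\CM(F)$ is free of finite rank, and {\em flabby} if each map $\CM(G)\to\varprojlim_{F>G}\CM(F)$ is onto. The kernel of this map is denoted by $\Gamma_G\CM$.

We use the following results of \cite{BBFK,BL,Ka}. The degree bounds rest on Karu's hard Lefschetz theorem; see \cite[\S2]{Bd} for an account. For each face $F$ there is a locally free, flabby module $\CL_F$ with these properties:
\begin{itemize}
\item[(L1)] $\CL_F(F)=\CA(F)$, and $\CL_F(G)=0$ unless $G\leq F$. There are no elements of negative degree, and the degree zero part of $\CL_\Delta$ is the constant system $\R$.
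\item[(L2)] $H^d(P_G\otimes\CL_F)=0$ for $d\neq|G|$. For $d=|G|$, this group is $\Gamma_G\CL_F$, which is a free $\CA(G)$-module.
\item[(L3)] For $G<F$, the module $\CL_F(G)$ is generated in degrees $<(|F|-|G|)/2$, and $\Gamma_G\CL_F$ is generated in degrees $>(|F|-|G|)/2$.
\end{itemize}
Finite direct sums of modules $\CL_F(-u)$ are called {\em pure}. We recall a standard consequence.

\begin{stmt}{Lemma}
A non-zero morphism $f:\CL_F(-u)\to\CL_{F'}(-u')$ is an isomorphism, or else $|F'|+2u'<|F|+2u$.
\end{stmt}
\begin{pf}
Let $G$ be maximal with $f(G)\neq0$. Some generator, of degree $w$ say, has a non-zero image in $\Gamma_G$. Hence $|F'|+2u'\leq|G|+2w\leq|F|+2u$, and equality throughout forces $F=G=F'$ and $u=u'$. In that case $f(F)$ is a non-zero scalar $c$. The same argument applied to $f-c$ shows that $f=c$.
\end{pf}

\neu{5.2}
{\em The resolution of $\CA$.}

\begin{stmt}{Lemma}
There is a resolution $0\to\CA\to\CK^0\to\CK^1\to\dots$ by pure modules with the following properties. The module $\CK^0$ is a summand of $\CL_\Delta$. Each summand $\CL_F(-u)$ of $\CK^i$ with $i\geq1$ has $u\geq1$. No component of the differential between two such indecomposable summands of $\CK^\bullet$ is an isomorphism.
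\end{stmt}
\begin{pf}
Let $\CE$ be locally free. An isomorphism $\CE(F)\to\overline\CE(F)\otimes\CA(F)$ extends to a morphism $\CE\to\overline\CE(F)\otimes\CL_F$. This follows by descending induction over the faces, since the source is locally free and the target is flabby. The sum of these morphisms over all $F$ is split injective at each face. So $\CE$ embeds into a pure module with locally free cokernel. If $\CE$ lives in positive degrees, then so do the pure module and the cokernel.

By (L1), the map $\CA\to\CL_\Delta$ sending $1$ to $1$ is injective, and its cokernel is locally free and lives in positive degrees. Starting from this cokernel, we iterate the construction. Finally, proceeding through $i=0,1,2,\dots$, we split off a contractible complex whenever a component of the differential is an isomorphism.
\end{pf}

The {\em level} of a summand $\CL_F(-u)$ of $\CK^i$ is the number $|F|+2u+i$. By Lemma (5.1), the differential does not increase levels. Hence the summands of level $<t$ form a subcomplex $\CK_{<t}$ of $\CK:=\CK^\bullet$. It is bounded.

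\neu{5.3}
{\em Acyclicity.} We work in the derived category of bounded below complexes of modules, and $H^d$ now denotes total cohomology. A complex $\CM$ is called {\em $t$-acyclic} if
\[
H^d(P_G\otimes\CM)_w=0\qquad\text{for all faces $G$ and all $d+2w<t$.}
\]
By (L2) and (L3), a complex of pure modules whose summands have level at least $t$ is $t$-acyclic. This applies to $\CK/\CK_{<t}$.

\begin{stmt}{Lemma}
Let $\CM$ be $t$-acyclic.\\
{\rm (1)} If $\CF$ is a system with $\pd\CF\leq r$, then $\CF\otimes\CM$ is $(t-r)$-acyclic.\\
{\rm (2)} Every morphism $\CK_{<t}\to\CM$ in the derived category is zero.
\end{stmt}
\begin{pf}
For (1), resolve $\CF$ and use $P_G\otimes P_H=P_{G\vee H}$.

(2) Let $\delta_G$ be the module which is $\CA(G)$ at $G$ and zero elsewhere. It has a projective resolution whose $j$-th term is the sum of the $P_F\otimes\CA$ with $F\geq G$ and $|F|=|G|+j$. Therefore
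\[
\mathrm{Hom}\big(\delta_G(-w)[-i],\,\CM\big)=H^{|G|+i}(P_G\otimes\CM)_w .
\]
By (L3), $\CK_{<t}$ is a finite iterated extension of complexes $\delta_G(-w)[-i]$ with $|G|+i+2w<t$.
\end{pf}

\neu{5.4}
{\em The functor $\Phi$.} For a module $\CM$, let $J\CM:=\CM\oplus(Q\otimes\CM)$ be the module of first order jets. Here $Q$ has degree one, and $f\in Q$ acts by
\[
f\cdot(x,y)=(fx,\;fy+f\otimes x),
\]
where $fy$ refers to the action on the factor $\CM$. Thus $J\CM$ is an extension of $\CM$ by $Q\otimes\CM$. With $\mu:Q\otimes\CM\to\CM$ denoting the multiplication, we define
\[
\varepsilon:J\CM\to\CM,\qquad\varepsilon(x,y):=w\,x-\mu(y)\quad\text{for $(x,y)$ of degree $w$.}
\]
This map is $\CA$-linear, because $(w+1)fx-f\mu(y)-fx=f\,\varepsilon(x,y)$.

For a complex $\CM$, put $\Phi\CM:=\mathrm{Cone}(\varepsilon)[-1]$. The functor $\Phi$ is exact and passes to the derived category. It comes with the natural projection $\pi:\Phi\CM\to J\CM\to\CM$.

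\begin{stmt}{Lemma}
{\rm (1)} For $\CM=\CA$, the map $\pi$ has a section.\\
{\rm (2)} If $\CM$ is $t$-acyclic, then $\Phi\CM$ is $(t-m+1)$-acyclic.\\
{\rm (3)} If $\CM$ is a complex of locally free modules, then so is $\Phi\CM$, and the map $\overline{\Phi\CM}(F)_w\to\overline\CM(F)_w$ is zero on cohomology for $w\neq0$.
\end{stmt}
\begin{pf}
(1) The $\CA$-linear map $\CA\to J\CA$ with $1\mapsto(1,0)$ is killed by $\varepsilon$.

(2) The complex $\Phi\CM$ is an iterated extension of $\CM[-1]$, $Q\otimes\CM$ and $\CM$. We have $\pd Q\leq m+1$, and $Q$ sits in degree one. By Lemma (5.3)(1), $Q\otimes\CM$ is therefore $(t-(m+1)+2)$-acyclic. The other two complexes are $t$-acyclic, and $m\geq1$.

(3) Extensions of free modules are free. The composition of $\Phi\CM\to J\CM$ with $\varepsilon$ is null-homotopic. Modulo $W$ and in degree $w$, the map $\varepsilon$ is $w$ times the projection $J\CM\to\CM$.
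\end{pf}

\neu{5.5}
{\em Bounding the summands.}

\begin{stmt}{Proposition}
Every summand $\CL_F(-u)$ of $\CK^s$ has level at least $t_s:=N-(m-1)s$. Equivalently, $|F|+2u\geq N-ms$.
\end{stmt}
\begin{pf}
We use induction on $s$. The case $s=0$ is clear. For $s\geq1$, put $\CK':=\CK_{<t_{s-1}}$ and $\CK'':=\CK_{<t_s}$, and let $\iota:\CK''\to\CK'$ be the inclusion. By induction, $\CK'$ has no terms in cohomological degrees below $s$.

We claim that $\iota$ factors through $\pi:\Phi\CK'\to\CK'$. Since $\CK\cong\CA$ in the derived category, Lemma (5.4)(1) provides a section $\CK\to\Phi\CK$ of $\pi$. The composition
\[
\CK''\to\CK\to\Phi\CK\to\Phi(\CK/\CK')
\]
vanishes by Lemma (5.3)(2), because its target is $t_s$-acyclic. Hence $\CK''\to\Phi\CK$ lifts to a morphism $g:\CK''\to\Phi\CK'$. The morphisms $\pi g$ and $\iota$ agree after composition with $\CK'\to\CK$. So their difference factors through the $t_s$-acyclic complex $(\CK/\CK')[-1]$, and it is zero as well. This proves the claim.

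The complexes $\CK''$, $\Phi\CK'$ and $\CK'$ are bounded and locally free. So their reductions at a face $F$ compute the derived tensor product with $\R$ over $\CA(F)$. By Lemma (5.4)(3), the map $\overline{\CK''}(F)\to\overline{\CK'}(F)$ is therefore zero on cohomology in all degrees $w\neq0$.

Now suppose that a summand $\CL_F(-u)$ of $\CK^s$ belongs to $\CK''$. Let $x\in\overline{\CK''}(F)_u$ be the class of its generator at $F$. If this summand maps non-trivially to $\CL_{F'}(-u')$, then $|F'|+2u'<|F|+2u$, and by (L3) the module $\CL_{F'}(-u')(F)$ is generated in degrees below $u$. Hence $x$ is a cocycle. It is not a coboundary in $\overline{\CK'}(F)$, since that complex starts in cohomological degree $s$. As $u\geq1$, this is a contradiction.
\end{pf}

\neu{5.6}
{\em Returning to exterior powers.} For a complex $\CM$ of modules, form the Koszul complex $\Lambda^\bullet W\otimes\CM$, where $\Lambda^jW$ has cohomological degree $-j$ and degree $j$. We put $E^i(\CM):=H^i(\Lambda^\bullet W\otimes\CM)$. The inclusion of $\Lambda^\bullet S$ into $\Lambda^\bullet W\otimes\CA$ is a quasi-isomorphism. Hence, for any system $\CF$,
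\begin{equation}\tag{$*$}
E^s(\CF\otimes\CK)_q=E^s(\CF\otimes\CA)_q=H^{q+s}(\CF\otimes\Lambda^qS).
\end{equation}
By (L2), $E^i(\CL_F(-u))=0$ for $i\neq0$, and $E^0$ is the space of generators of $\Gamma_\emptyset\CL_F(-u)$. By (L3), this space lives in degrees $q$ with $2q\geq|F|+2u$, and the inequality is strict unless $F=\emptyset$. In particular, $E^s(\CK)$ is the $s$-th cohomology of the complex $E^0(\CK^\bullet)$.

\begin{stmt}{Proposition}
Let $q,s\geq0$. Then $H^{q+s}(\Lambda^qS)=0$ if $N>2q+ms$, and also if $N=2q+ms$ and $q>s$.
\end{stmt}
\begin{pf}
If $N>2q+ms$, then $E^0(\CK^s)_q=0$ by Proposition (5.5). So let $N=2q+ms$ and $q>s$. We argue by induction on $N$. Let $\CK^{\geq s}\subseteq\CK$ consist of the terms in cohomological degrees at least $s$, and put $\CN:=\CK/\CK^{\geq s}$. By Proposition (5.5), $\CN$ is $t$-acyclic for
\[
t:=N-(m-1)(s-1)=2q+s+m-1 .
\]

{\em Step 1: the map $E^{s+1}(S\otimes\CK)_{q-1}\to E^{s+1}(S\otimes\CN)_{q-1}$ is zero.}

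For a face $G$, let $E_G$ denote the functor $E$ of the polytope $\Delta/G$, applied after restriction. Since $S(G)$ annihilates $P_G\otimes\CM$, the choice of a complement of $S(G)$ gives a decomposition
\[
E^i(P_G\otimes\CM)_w=\bigoplus_{l\geq0}\Lambda^lS(G)\otimes E_G^{\,i+l-|G|}(\CM)_{w-l}
\]
which is natural in $\CM$. For $\CM=\CN$, the $l$-th summand vanishes if $i+2w-l<t$, as one sees by filtering the Koszul complex by its exterior degree.

Let $\CP_m\to\dots\to\CP_0$ be a minimal projective resolution of $S$. Since $(s+1+j)+2(q-1)=t-m+j$, we get $E^{s+1+j}(\CP_j\otimes\CN)_{q-1}=0$ for $j<m$. So the iterated connecting map
\[
E^{s+1}(S\otimes\CN)_{q-1}\longrightarrow E^{s+1+m}(\CP_m\otimes\CN)_{q-1}
\]
is injective, and only the summands with $l=0$ survive in its target. By naturality, it suffices to show that the corresponding summands for $\CK$ vanish. For a summand $P_G$ of $\CP_m$, formula $(*)$ identifies the summand in question with
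\[
H^{q-1+s'}\big(\Delta/G,\;\Lambda^{q-1}S_{\Delta/G}\big),\qquad s':=s+1+m-|G| .
\]
This is trivially zero for $s'<0$. The system $\Rel$ vanishes on faces with $|F|\leq2$, and in a minimal resolution the smallest occurring $|G|$ increases at each step. Hence $|G|\geq m+2$. It follows that $s'\leq s-1<q-1$ and
\[
(N-|G|)-2(q-1)-ms'=(m-1)(|G|-m-2)\geq0 .
\]
Since $\pd S_{\Delta/G}\leq m$, the group vanishes by induction.

{\em Step 2: conclusion.}

The space $S(F)$ annihilates $\CM(F)$. So the wedge product with elements of $S$ defines natural maps
\[
\psi:E^{s+1}(S\otimes\CM)_{q-1}\to E^s(\CM)_q .
\]
For $\CM=\CK$, this map is onto, since by $(*)$ it is induced by the split surjection $S\otimes\Lambda^{q-1}S\to\Lambda^qS$. By Step 1, each class in $E^s(\CK)_q$ is therefore the image of some $\psi(\eta)\in E^s(\CK^{\geq s})_q$, with $\eta\in E^{s+1}(S\otimes\CK^{\geq s})_{q-1}$.

Let $\CK^s_\emptyset$ be the sum of the summands of $\CK^s$ with $F=\emptyset$. Since $2q=N-ms$, Proposition (5.5) shows that
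\[
E^s(\CK^{\geq s})_q\subseteq E^0(\CK^s)_q=E^0(\CK^s_\emptyset)_q .
\]
Thus the projection $\CK^{\geq s}\to\CK^s_\emptyset[-s]$ is injective on $E^s(\,\cdot\,)_q$. But $S\otimes\CK^s_\emptyset=0$, because $S(\emptyset)=0$. The naturality of $\psi$ now gives $\psi(\eta)=0$.
\end{pf}

To deduce Theorem (4.3), put $s=p-q+1$. The assumptions say that $q>s$ and $N\geq2q+ms$. The proposition gives $D^{p-j,q-j}=0$ for $0\leq j<q$, and Lemma (2.4) completes the proof. \hfill$\Box$

\section{An application to obstruction spaces}

\neu{6.1}
Let $\Delta$ be a lattice polytope of dimension at least two whose two-dimensional faces are unimodular triangles or unit squares. Let $Y$ be the affine toric Gorenstein variety of $\mathrm{cone}(\Delta)$. Its obstruction space $T^2_Y$ is graded by the dual lattice. By \cite[(6.6)]{AvS}, the piece $T^2_Y(-R)$ is the complexification of $D^2(\Delta\cap[R=1])$ if $R\leq1$ on $\Delta$, and it is zero otherwise.

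\begin{stmt}{Corollary}
Assume that no vertex of $\Delta$ has more than $m$ critical faces of dimension at most three. Then $T^2_Y(-R)=0$ unless $R\leq1$ on $\Delta$ and $\dim(\Delta\cap[R=1])\leq m+2$. In particular, $T^2_Y=0$ if and only if $D^2(F)=0$ for all faces $F$ of dimension at most $m+2$.
\end{stmt}
\begin{pf}
The assumption passes to each face $F$, so Theorem A gives $D^2(F)=0$ for $\dim F>m+2$. Conversely, every face has the form $\Delta\cap[R=1]$ with $R\leq1$ on $\Delta$. One obtains $R$ by subtracting from the height function an integral supporting functional of $\mathrm{cone}(F)$.
\end{pf}

\end{document}
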